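\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks[1]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Optimal Constants for Alternating Selection]
{Optimal Constants for On-Line Selection of Alternating Subsequences, With and Without Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$ independent observations from a continuous distribution, we show that the optimal expected length of a sequentially selected alternating subsequence exceeds $(2-\sqrt2)n$ by an amount that decreases strictly from $\sqrt2-1$ to a limit $C_*=0.26\ldots$. The distance to the limit is asymptotic to $(2-\sqrt2)2^{-n-3}$. We then remove the assumption of continuity. For every distribution $F$ we find the selection rate $\lambda(F)$, and we prove that the optimal expected length lies between $\lambda(F)n-1/8$ and $\lambda(F)n+3/2$. Both constants are best possible. The on-line rate is always at least $2/3$ of the off-line rate, and this constant is also best possible.
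\end{abstract}

\maketitle

\section{Introduction}

A subsequence $x_{i_1},x_{i_2},\ldots,x_{i_k}$ of a real sequence is called \emph{alternating} if
$x_{i_1}<x_{i_2}>x_{i_3}<\cdots$, with all inequalities strict. Let $X_1,X_2,\ldots$ be independent with common distribution $F$, and let $A_n$ be the greatest length of an alternating subsequence of $X_1,\ldots,X_n$. For continuous $F$ this variable was studied by Widom (2006) and Stanley (2008), and its mean is
\begin{equation}\label{eq:offline}
\E[A_n]=\frac{2n}{3}+\frac16\qquad\text{for } n\ge2 .
\end{equation}
Mansour (2008) and Houdr\'e and Restrepo (2010) treated random words, where ties occur and the growth rate depends on $F$.

In the \emph{on-line} problem, a person who knows $F$ and $n$ sees the observations one at a time and must accept or reject each one irrevocably. A policy $\pi$ is feasible if its selection times are stopping times and the selected values alternate. We write $A^o_n(\pi)$ for the number of selections, and we put
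$$
M_n=M_n(F)=\sup_\pi\E[A^o_n(\pi)].
$$
Arlotto, Chen, Shepp and Steele (2011) introduced this problem and proved for continuous $F$ that
\begin{equation}\label{eq:old}
(2-\sqrt2)n\le M_n<(2-\sqrt2)n+11-4\sqrt2 ,
\end{equation}
where $11-4\sqrt2\approx5.343$. Arlotto and Steele (2014, 2016) later gave two proofs of a central limit theorem for the optimal policy, and Chen, Shepp and Yang (2013) considered a variant in which successive selections must differ by a prescribed amount. To our knowledge, \eqref{eq:old} is still the best published estimate of the mean. Our first theorem replaces it by the optimal one.

\begin{theorem}[Optimal Constants for Continuous Samples]\label{th:cont}
If $F$ is continuous, then the sequence $C_n=M_n-(2-\sqrt2)n$, $n\ge1$, is strictly decreasing. Its limit $C_*$ is given by the series \eqref{eq:Cstar} and satisfies $0.260<C_*<0.265$. Thus, for all $n\ge1$,
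$$
(2-\sqrt2)n+C_*<M_n\le(2-\sqrt2)n+\sqrt2-1,
$$
and neither constant can be improved. Moreover, as $n\to\infty$,
\begin{equation}\label{eq:expansion}
M_n=(2-\sqrt2)n+C_*+\frac{2-\sqrt2}{8}\,2^{-n}+O\big(n2^{-3n/2}\big).
\end{equation}
\end{theorem}

When $F$ has atoms, the rate itself can change. Let $\mu$ be the law of $X_1$, and define
\begin{equation}\label{eq:lambda}
\lambda(F)=\sup_{V,P}\frac{2e(V,P)}{\mu(V)+\mu(P)},
\qquad e(V,P)=\P(X_1\in V,\ X_2\in P,\ X_1<X_2).
\end{equation}
Here $V$ ranges over lower half-lines and $P$ over upper half-lines, with $\mu(V)+\mu(P)>0$. Each may be open, closed, or the whole line. One should think of $V$ and $P$ as the values that are acceptable as local minima and as local maxima.

\begin{theorem}[Optimal Constants for Arbitrary Samples]\label{th:general}
For every distribution $F$ on the real line and every $n\ge1$,
$$
\lambda(F)\,n-\frac18\le M_n(F)\le\lambda(F)\,n+\frac32 .
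$$
Neither $1/8$ nor $3/2$ can be replaced by a smaller number.
\end{theorem}

For example, the uniform distribution on four letters has $\lambda(F)=1/2$, while its off-line rate is $7/12$ (Houdr\'e and Restrepo, 2010). The on-line player then loses $1/7$ of the off-line rate, which is more than the loss of about $12\%$ for continuous samples. The last theorem identifies the largest possible loss.

\begin{theorem}[Sharp Prophet Inequalities]\label{th:prophet}
If $F$ is continuous, then the ratio $M_n/\E[A_n]$, $n\ge2$, decreases strictly to $3-3/\sqrt2=0.878\ldots$. For every $F$ and every $n\geq1$,
$$
M_n(F)>\tfrac23\,\E[A_n]-1,
$$
and there are distributions for which $\lim_n M_n(F)/\E[A_n]$ is arbitrarily close to $2/3$.
\end{theorem}

We prove the theorems in this order. The proofs of the first two are independent of each other, and neither one passes through samples of random size.

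\section{Proof of Theorem \ref{th:cont}}\label{se:cont}

Throughout this section $F$ is uniform on $[0,1]$, which costs no generality, and
$$
s=1/\sqrt2,\qquad \xi=1-s,\qquad \lambda=2\xi=2-\sqrt2 .
$$
We will often use the identity $s-\xi=2s\xi=s\lambda$.

\subsection*{The Bellman Equation}
Arlotto et al.\ (2011, Section 3) used a reflection to reduce the dynamic program to one state variable. When it is indexed by the number of remaining observations, their result says that $M_n=v_n(0)$, where $v_0\equiv0$ and
\begin{equation}\label{eq:bellman}
v_{k+1}(y)=v_k(y)+\int_0^{1-y}\big(1+v_k(u)-v_k(y)\big)_+\,du,\qquad 0\le y\le1 ,
\end{equation}
and that each $v_k$ is continuous and non-increasing. Direct integration, as in Arlotto and Steele (2014), gives $v_1(y)=1-y$, $v_2(y)=\frac32(1-y^2)$, and
\begin{equation}\label{eq:v3}
v_3(y)=
\begin{cases}
\frac32(1-y^2)+(\frac23+y^2)^{3/2}&\text{if } y\le1/6,\\[2pt]
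2+\frac12y-\frac32y^2-y^3&\text{if } y\ge1/6 .
\end{cases}
\end{equation}

We will follow the integrand of \eqref{eq:bellman} at $y=0$ by means of the quantities
$$
\phi_k(u)=1+v_k(u)-v_k(0),\qquad \eta_k=\phi_k(s),\qquad \gamma_k=\int_s^1\phi_k(u)_+\,du .
$$
If $\eta_k>0$, then monotonicity shows that $1+v_k(u)-v_k(y)>0$ for all $u\le s$ and all $y$. In that case \eqref{eq:bellman} gives
\begin{align}
v_{k+1}(y)&=yv_k(y)+\int_0^{1-y}\{1+v_k(u)\}\,du\qquad\text{for }\xi\le y\le1,\label{eq:linear}\\
v_{k+1}(0)&=\xi v_k(0)+\int_0^{s}\{1+v_k(u)\}\,du+\gamma_k.\label{eq:zero}
\end{align}

\subsection*{An Exact Formula}
Although the functions $v_k$ quickly become complicated, one of their differences has a simple closed form.

\begin{lemma}[Central Difference Identity]\label{lm:central}
Let $a_k=s^{k+1}+\xi^{k+1}$. For all $k\ge0$ we have $0<\eta_k\le a_k$,
\begin{equation}\label{eq:central}
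1+v_k(s)-v_k(\xi)=a_k,
\end{equation}
and
\begin{equation}\label{eq:eta}
\eta_{k+1}=(s-\xi)s^{k+1}+\xi\eta_k-\gamma_k .
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta_0=a_0=1$. Suppose that $\eta_0,\ldots,\eta_k$ are positive and that \eqref{eq:central} holds at $k$. Put $\Delta_j=v_{j+1}-v_j$, take $y\in[\xi,s]$, and write $z=1-y$. By \eqref{eq:linear}, the functions $\Delta_0,\ldots,\Delta_k$ are continuously differentiable on $[\xi,s]$, and
\begin{equation}\label{eq:Delta}
\Delta_j'(y)=y\Delta_{j-1}'(y)+\Delta_{j-1}(y)-\Delta_{j-1}(z)\qquad\text{for }1\le j\le k .
\end{equation}
We claim that for $0\le j\le k$,
\begin{align*}
2\Delta_j'(y)&=z^j-3y^j+j(z-y)y^{j-1},\\
2\{\Delta_j(y)-\Delta_j(z)\}&=(z-y)(y^j+z^j).
\end{align*}
Both formulas hold for $\Delta_0(y)=1-y$. If they hold at $j-1$, then \eqref{eq:Delta} gives the first one at $j$. The two sides of the second one then have the common derivative $-2(y^j+z^j)+j(z-y)(y^{j-1}-z^{j-1})$, and both vanish at $y=1/2$. This proves the claim.

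Summing the second formula at $y=\xi$, we find
$$
v_{k+1}(\xi)-v_{k+1}(s)=s\xi\sum_{j=0}^k(\xi^j+s^j)=1-a_{k+1},
$$
which is \eqref{eq:central} at $k+1$. Next we subtract \eqref{eq:linear} at $y=\xi$ from \eqref{eq:zero} to get
\begin{equation}\label{eq:gap}
a_{k+1}-\eta_{k+1}=\xi(a_k-\eta_k)+\gamma_k ,
\end{equation}
and this is equivalent to \eqref{eq:eta}. Since $\phi_k$ is non-increasing, we have $\gamma_k\le\xi\eta_k$, so \eqref{eq:eta} gives $\eta_{k+1}>0$ and completes the induction. Finally, $a_k-\eta_k=v_k(0)-v_k(\xi)\ge0$.
\end{proof}

We also need to know how fast $v_k$ falls to the right of $s$. For $s\le u<1$ put $\psi_k(u)=v_k(s)-v_k(u)$, so that $\phi_k=\eta_k-\psi_k$. Equation \eqref{eq:linear} gives
$$
\psi_{k+1}(u)=u\psi_k(u)+\int_{1-u}^{\xi}\{1+v_k(y)-v_k(s)\}\,dy .
$$
On $[0,\xi]$ the last integrand lies between $2-a_k$ and $2-\eta_k$, and hence
\begin{equation}\label{eq:psi}
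(2-a_k)(u-s)\le\psi_{k+1}(u)-u\psi_k(u)\le(2-\eta_k)(u-s).
\end{equation}

\subsection*{Monotonicity of the Excess}

\begin{proposition}[Marginal Value of an Observation]\label{pr:marginal}
For every $k\ge1$ we have $M_{k+1}-M_k<\lambda$.
\end{proposition}

\begin{proof}
Put $\epsilon_k=\eta_{k+1}-s\eta_k$. By \eqref{eq:linear} we have $v_{k+1}(s)-v_k(s)\le\xi(2-\eta_k)$, and $M_k=1+v_k(s)-\eta_k$ by definition. Therefore
$$
M_{k+1}-M_k\le\xi(2-\eta_k)+\eta_k-\eta_{k+1}=\lambda-\epsilon_k ,
$$
and it suffices to show that $\epsilon_k>0$.

Since $\eta_1=\xi$ and $\eta_2=1/4$, we have $\epsilon_1=3/4-s>0$. Now assume $\epsilon_k>0$. For $s<u<1$ the bound \eqref{eq:psi} gives $\psi_{k+1}(u)>s\psi_k(u)$, or equivalently $\phi_{k+1}(u)<s\phi_k(u)+\epsilon_k$. It follows that $\phi_{k+1}(u)_+<s\phi_k(u)_++\epsilon_k$, and integration gives $\gamma_{k+1}<s\gamma_k+\xi\epsilon_k$. Two applications of \eqref{eq:eta} then yield
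\[
\epsilon_{k+1}=\xi\epsilon_k+s\gamma_k-\gamma_{k+1}>0 .\qedhere
\]
\end{proof}

Thus $C_n$ decreases strictly from $C_1=1-\lambda=\sqrt2-1$.

\subsection*{The Limit and the Remainder}
We now integrate \eqref{eq:bellman} over $0\le y\le s$. The part of the double integral with $u>s$ equals
$$
\Gamma_k=\int_s^1\int_0^{1-u}\big(1+v_k(u)-v_k(y)\big)_+\,dy\,du .
$$
The remaining region $\{0\le u,y\le s,\ u+y\le1\}$ is symmetric and has area $s^2-\xi^2=s\lambda$. On this region the positive part can be dropped, and then $v_k(u)-v_k(y)$ integrates to zero. Summing over $k$, we obtain
\begin{equation}\label{eq:integral}
\int_0^sv_n(y)\,dy=s\lambda n+\sum_{k=0}^{n-1}\Gamma_k .
\end{equation}

\begin{lemma}[Size of the Boundary Terms]\label{lm:boundary}
For $k\ge1$, each of $\Gamma_k$ and $\xi\gamma_k$ equals $\xi^22^{-k-3}+O(ks^{3k})$.
\end{lemma}

\begin{proof}
Define $\omega_0=0$ and $\omega_{k+1}=s\omega_k+2-a_k$. This sequence is increasing because $a_k$ is decreasing, and $\omega_k=2/\xi+O(ks^k)$. By \eqref{eq:psi} and induction,
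$$
\omega_k(u-s)\le\psi_k(u)\le\frac{2(u-s)}{1-u}.
$$
For $y\le\xi$ we also have $\eta_k-\psi_k(u)\le1+v_k(u)-v_k(y)\le a_k-\psi_k(u)$. Hence both $\Gamma_k$ and $\xi\gamma_k$ are at most
\begin{equation}\label{eq:Gupper}
\xi\int_s^\infty\big(a_k-\omega_k(u-s)\big)_+\,du=\frac{\xi a_k^2}{2\omega_k},
\end{equation}
and both are at least
\begin{equation}\label{eq:Glower}
\int_s^1(1-u)\big(\eta_k-\psi_k(u)\big)_+\,du .
\end{equation}
The last integrand is at least $(\xi\eta_k-(2+\eta_k)(u-s))_+$, so the integral is at least $\xi^2\eta_k^2/(4+2\eta_k)$.

From \eqref{eq:Gupper} we get $\gamma_k=O(2^{-k})$. Since $\xi<1/2$, equation \eqref{eq:gap} then gives $a_k-\eta_k=O(2^{-k})$. Consequently $a_k^2$ and $\eta_k^2$ both equal $2^{-k-1}+O(s^{3k})$, and our upper and lower bounds agree to the stated accuracy.
\end{proof}

We can therefore define
\begin{equation}\label{eq:Cstar}
C_*=3-2\sqrt2+\sqrt2\sum_{k=0}^\infty\Gamma_k ,
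\end{equation}
so that $sC_*=s-\lambda+\sum_k\Gamma_k$. Substitution of \eqref{eq:integral} into \eqref{eq:zero} gives $C_{n+1}=\xi C_n+s-\lambda+\sum_{k<n}\Gamma_k+\gamma_n$, and so by Lemma \ref{lm:boundary},
$$
(C_{n+1}-C_*)-\xi(C_n-C_*)=\gamma_n-\sum_{k\ge n}\Gamma_k=\frac{\xi(1-2\xi)}8\,2^{-n}+O(ns^{3n}).
$$
Thus $E_n=C_n-C_*-(\xi/4)2^{-n}$ satisfies $E_{n+1}=\xi E_n+O(ns^{3n})$. Since $\xi<s^3$, we conclude that $E_n=O(ns^{3n})$, and this is \eqref{eq:expansion}.

\subsection*{Calculation of the Limit}
Integration of \eqref{eq:v3} gives $\int_0^sv_3=\frac74s+\frac1{32}+\frac1{12}\log\frac32$. By \eqref{eq:integral} we then have
$$
C_*=B+\sqrt2\sum_{k\ge3}\Gamma_k,\qquad
B=\sqrt2\Big(\frac{33}{32}+\frac1{12}\log\frac32\Big)-\frac54=0.256192\ldots .
$$
We have $a_{k+1}^2\le a_k^2/2$, $a_3=0.257359\ldots$, and $\omega_3=3.121320\ldots$. Hence \eqref{eq:Gupper} gives $C_*\le B+\sqrt2\,\xi a_3^2/\omega_3<B+0.0088<0.265$.

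For the lower bound, suppose that $\eta_k\ge\eta$, that $\psi_k(u)\le\Omega(u-s)$ on $[s,0.77]$, and that $s+\eta/\Omega\le0.77$. Then \eqref{eq:Glower} gives $\Gamma_k\ge\frac{\eta^2}{2\Omega}(\xi-\frac{\eta}{3\Omega})$. The following values are admissible:
$$
\begin{array}{c|ccc}
k&\eta&\Omega&\text{lower bound for }\Gamma_k\\ \hline
3&0.2056&3.36&0.00171\\
4&0.1570&4.39&0.00078\\
5&0.1160&5.23&0.00036
\end{array}
$$
The first row comes from \eqref{eq:v3}, which gives $\eta_3=\frac34-(\frac23)^{3/2}$ and $\psi_3(u)/(u-s)=u^2+us+\frac32(u+s)$. The later values of $\Omega$ come from \eqref{eq:psi}. The later values of $\eta$ come from \eqref{eq:eta} and the bound $\gamma_k\le\eta_k^2/(2\omega_k)$, which follows from $\psi_k(u)\ge\omega_k(u-s)$. Here we use $\omega_4=3.9497\ldots$ and the fact that $\xi\eta-\eta^2/(2\omega_k)$ increases in $\eta$ on $[0,a_k]$ for $k=3,4$. We obtain $C_*\ge B+0.00285\sqrt2>0.260$, and Theorem \ref{th:cont} is proved.

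\section{Proof of Theorem \ref{th:general}}\label{se:general}

From now on $\lambda=\lambda(F)$ and $C_n=M_n(F)-\lambda n$. Fix a median $m$ of $F$, and put
$$
L=\P(X_1<m),\qquad U=\P(X_1>m),\qquad x=\max\{L,U\}\le1/2 .
$$
We then have
\begin{equation}\label{eq:median}
2x(1-x)\le\lambda\le2x .
\end{equation}
The first inequality comes from complementary half-lines in \eqref{eq:lambda}. For the second, note that $X_1<X_2$ forces $X_1<m$ or $X_2>m$, so that $e(V,P)\le L\mu(P)+U\mu(V)$.

\subsection*{Reduction to a Finite Alphabet}
Choose non-decreasing functions $q_j$ with finite ranges such that $q_j(u)\to u$ for every real $u$, and let $F_j$ be the distribution of $q_j(X_1)$. Any two distinct points are separated by $q_j$ for large $j$, so $p_j=\P(X_1\ne X_2,\ q_j(X_1)=q_j(X_2))\to0$.

A policy that is feasible for the $q_j(X_i)$ is feasible for the $X_i$. Conversely, a policy for the $X_i$ becomes feasible for the $q_j(X_i)$ if we halt it as soon as two distinct observations have the same image. The extra information that it uses is independent of the future, so it does not change the Bellman equation for $F_j$. Therefore
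$$
0\le M_n(F)-M_n(F_j)\le n\binom n2p_j .
$$
Taking preimages of half-lines in \eqref{eq:lambda} gives $\lambda(F_j)\le\lambda(F)$. If we instead apply $q_j$ to the endpoints of given half-lines, then bounded convergence gives $\liminf_j\lambda(F_j)\ge\lambda(F)$.

It therefore suffices to prove the two bounds when $F$ is supported on a finite set of \emph{letters}. With one letter we have $\lambda=0$ and $M_n=1$, so we assume that there are at least two. Then $\lambda>0$ and $x>0$.

\subsection*{States and Potentials}
Each letter $u$ gives two states, according to the role it had when it was selected: the \emph{valley} $u^-$ and the \emph{peak} $u^+$. The initial state $o$ is an additional peak at $+\infty$. The states that one can reach by a single selection are
$$
N(u^-)=\{w^+:w>u\}\qquad\text{and}\qquad N(u^+)=\{w^-:w<u\},
$$
where $w$ ranges over the letters. We write $\mu(z)$ for the probability of the letter of the state $z$, and we extend the notation $e(V,P)$ to sets of valleys and peaks in the same way. The Bellman operator is
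$$
Tv(y)=v(y)+\sum_{z\in N(y)}\mu(z)\big(1+v(z)-v(y)\big)_+ .
$$
It preserves order and commutes with the addition of constants. The value functions are $v_n=T^n0$, and $M_n=v_n(o)$. A policy that is feasible from a peak $y$ is also feasible from $o$, so $v_n(y)\le M_n$ for every peak $y$.

\begin{proposition}[A Bounded Potential]\label{pr:potential}
There exist $t\in(-1,1)$, a function $h$ on the states, a nonempty initial segment $V$ of the valleys, and a nonempty final segment $P$ of the peaks other than $o$, with the following properties. We write $c(y,z)=1+h(z)-h(y)$, $a=\mu(V)$, and $b=\mu(P)$.
\begin{enumerate}[\rm(i)]
\item On peaks, $-1-t\le h\le0=h(o)$. On valleys, $h$ is non-increasing, $-1\le h\le-t$, and $V=\{h>-1\}$. In particular, $0\le c(y,z)\le2$ for $z\in N(y)$.
\item For every state $y$ we have $\sum_{z\in N(y)}\mu(z)c(y,z)\le\lambda$, with equality if $y\in V\cup P\cup\{o\}$.
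\item We have $\lambda(a+b)=2e(V,P)$.
\item If $u^-\notin V$, then $u^+\in P$. Moreover, $b\le1-\lambda/2$ and $\lambda\le2-\sqrt2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Delete $o$, the highest valley, and the lowest peak. On the remaining states, the relation $z\in N(y)$ defines a connected bipartite graph $\mathcal G$. Its highest peak is adjacent to all of its valleys, and its lowest valley is adjacent to all of its peaks. We first find a number $g$ and a function $h$ such that
\begin{equation}\label{eq:average}
g=\sum_{z\in N(y)}\mu(z)\big(1+h(z)-h(y)\big)_+\qquad\text{for all }y\in\mathcal G .
\end{equation}
This is the usual vanishing discount argument (cf.\ Puterman, 1994). For $0<\beta<1$, the contraction $w\mapsto T(\beta w)$ has a fixed point with $0\le(1-\beta)w\le1$. The fixed point equation gives $\beta\{w(z)-w(y)\}\le1/\mu(z)$ along each edge, so all differences of $w$ stay bounded as $\beta\uparrow1$. A subsequential limit gives \eqref{eq:average}.

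Take any set $V'$ of valleys and any set $P'$ of peaks of $\mathcal G$. We multiply \eqref{eq:average} by $\mu(y)$, sum over $V'\cup P'$, and use $(1+d)_++(1-d)_+\ge2$ to get
\begin{equation}\label{eq:dual}
g\{\mu(V')+\mu(P')\}\ge2e(V',P').
\end{equation}
The deleted valley and peak contribute nothing to $e$, so $g\ge\lambda>0$.

Since $g>0$, equation \eqref{eq:average} shows that $N(y)\subseteq N(y')$ implies $h(y)\le h(y')$. Thus $h$ is non-increasing on valleys and non-decreasing on peaks. Normalize its maximum over peaks to be $0$, and call its maximum over valleys $-t$. Let $V$ consist of the valleys with $h>-1$, and let $P$ consist of the peaks with $h>-1-t$. At the highest peak and the lowest valley, \eqref{eq:average} reads
\begin{equation}\label{eq:extreme}
g=\sum_{z\in V}\mu(z)\{1+h(z)\}=\sum_{z\in P}\mu(z)\{1+t+h(z)\}.
\end{equation}
Hence $V$ and $P$ are nonempty, and so $|t|<1$.

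If a peak $y$ has a neighbor outside $V$, then it is adjacent to all of $V$. Comparing \eqref{eq:average} with \eqref{eq:extreme}, we get $g\ge g-ah(y)$, and so $h(y)=0$. In the same way, a valley with a neighbor outside $P$ has $h=-t$.

Now restore the deleted states and set $h(o)=0$. Redefine $h$ to be $-1$ on all valleys outside $V$, and to be $-1-t$ on all peaks outside $P\cup\{o\}$. This gives (i). By the preceding paragraph, each term of \eqref{eq:average} with $z\notin V\cup P$ is zero both before and after the change. The other terms are unchanged if $y\in V\cup P$, and otherwise they do not increase. The state $o$ is covered by \eqref{eq:extreme}, and the other two restored states have $N(y)=\emptyset$. This proves (ii) with $g$ in place of $\lambda$. Since $c(y,z)+c(z,y)=2$, it also gives equality in \eqref{eq:dual} for the pair $(V,P)$. Hence $g=\lambda$, and (ii) and (iii) follow.

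If $u^-\notin V$, then $N(u^+)\supseteq V$, and (ii) and \eqref{eq:extreme} rule out $h(u^+)=-1-t$. So $u^+\in P$. At the lowest peak of $P$, the equality in (ii) and the bound $c\le2$ give $\lambda\le2(1-b)$. Finally, the letters common to $V$ and $P$ have mass $a+b-1$, so
\[
2e(V,P)\le2ab-(a+b-1)^2=2(a+b)-(1+a^2+b^2)\le(2-\sqrt2)(a+b).\qedhere
\]
\end{proof}

\subsection*{Proof of the Lower Bound}
Put $r=a+b-1\in[0,1]$ and $\alpha=a/(a+b)$. Since $e(V,P)\le ab$, part (iii) of Proposition \ref{pr:potential} gives
\begin{equation}\label{eq:eighth}
\frac{a-\lambda}{1+r}\ge\alpha-2\alpha(1-\alpha)\ge-\frac18 .
\end{equation}

\begin{lemma}[Two-Term Recursion]\label{lm:two}
For $n\ge0$ we have $C_{n+1}+rC_n=a-\lambda+R_n$, where $R_n\ge0$ and $R_{n+1}\ge(1-a)R_n$.
\end{lemma}

\begin{proof}
The policy that makes every feasible move into $V\cup P$ has the operator
$$
Kv(y)=v(y)+\sum_{z\in N(y)\cap(V\cup P)}\mu(z)\{1+v(z)-v(y)\},
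$$
and $Kv\le Tv$. Define
\begin{gather*}
S_n=\sum_{y\in V\cup P}\mu(y)\{v_n(y)-\lambda n\},\qquad
D_n=\sum_{y\in P}\mu(y)\{M_n-v_n(y)\},\\
G_n=M_{n+1}-Kv_n(o).
\end{gather*}
Clearly $D_n\ge0$ and $G_n\ge0$. By symmetry and part (iii) of Proposition \ref{pr:potential},
\begin{equation}\label{eq:S}
S_{n+1}-S_n=\sum_{y\in V\cup P}\mu(y)\{v_{n+1}(y)-Kv_n(y)\}.
\end{equation}
All of these summands are non-negative, so $S_n\ge0$ as well. Next,
\begin{align*}
Kv_n(o)&=(1-a)M_n+a+\sum_{z\in V}\mu(z)v_n(z)\\
&=-rM_n+a+(1+r)\lambda n+S_n+D_n ,
\end{align*}
and this is the required recursion with $R_n=S_n+D_n+G_n$.

Now take $y\in P$ and let $W=N(y)\cap V$. We have
$$
Kv_n(y)=\Big[M_n+\sum_{z\in W}\mu(z)\{1+v_n(z)-M_n\}\Big]-\{1-\mu(W)\}\{M_n-v_n(y)\}.
$$
The bracketed term is at most $M_{n+1}$, and it equals $M_{n+1}-G_n$ when $W=V$. By part (iv) of Proposition \ref{pr:potential}, the peaks $y\in P$ with $W=V$ have total mass $1-a$. Since $\mu(W)\le a$, we get from \eqref{eq:S} that
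$$
D_{n+1}+S_{n+1}-S_n\ge\sum_{y\in P}\mu(y)\{M_{n+1}-Kv_n(y)\}\ge(1-a)(D_n+G_n).
$$
This implies $R_{n+1}\ge(1-a)R_n$.
\end{proof}

Suppose first that $r\le1-a$. Then $R_{n+1}\ge rR_n$, so Lemma \ref{lm:two} and \eqref{eq:eighth} give
$$
C_{n+2}-r^2C_n\ge(1-r)(a-\lambda)\ge-(1-r^2)/8 .
$$
Since $C_0=0$ and $C_1=1-\lambda>0$, induction gives $C_n\ge-1/8$ for all $n$.

Suppose instead that $r>1-a$. Then $a>1-b/2$, and $b\le1-\lambda/2$, so $\alpha\ge(2+\lambda)/(6-\lambda)$. The inequality $M_n\le M_{n+1}$ says that $C_n\le C_{n+1}+\lambda$, and Lemma \ref{lm:two} then gives
$$
C_{n+1}\ge\alpha-\lambda\ge\frac{2+\lambda}{6-\lambda}-\lambda .
$$
The last expression decreases in $\lambda$ on $[0,1]$, and $\lambda<3/5$. It is therefore at least $-16/135>-1/8$, and the lower bound is proved.

\subsection*{Proof of the Upper Bound}
Proposition \ref{pr:potential} gives $Th\le h+\lambda$ and $h+1+t_+\ge0$. By induction, $v_n\le\lambda n+h+1+t_+$, and so $C_n\le1+t_+$. This settles the case $t\le1/2$. In the remaining case we add to $h$ a correction that fades as $n$ grows.

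\begin{lemma}[A Decaying Correction]\label{lm:decay}
If $t>1/2$, then there exist $\rho\in(0,1)$ and a function $f$ on the states such that $f(o)\le0$, $h+f\ge-3/2$, and
\begin{equation}\label{eq:decay}
T(h+\theta f)\le\lambda+h+(1-\rho)\theta f\qquad\text{for all }0\le\theta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We use parts (i) and (ii) of Proposition \ref{pr:potential} throughout. The equality at $o$ gives $\lambda\le1-t<1/2$. By \eqref{eq:median} we then have $x<1/2$, so $m$ is a letter of mass at least $1-2x$. Put $\kappa=1+h(m^-)\le1/2$. The equality at $o$ also gives
$$
2x(1-x)\le\lambda\le L/2+(1-L)\kappa\le x/2+(1-x)\kappa ,
$$
and hence $\kappa\ge x>0$. Thus $m^-\in V$, and the equality at $m^-$ gives $U\ge\lambda/2$.

If $y$ is a peak above $m$, then the valleys at or below $m$ contribute at least $(1-x)\{x-h(y)\}$ to the sum in (ii). Since $\lambda/(1-x)\le1/2+x$, this forces $h(y)\ge-1/2$. For every such peak $y$ and every valley $z$ we therefore have
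\begin{equation}\label{eq:margins}
h(y)\ge-1/2,\qquad c(y,m^-)\ge x,\qquad c(z,y)\ge1 .
\end{equation}

For $0\le\delta\le x$, put $\rho=2x\delta$ and let $f$ take the following values:
$$
\begin{array}{lll}
\text{class 1:}&\text{valleys at or above }m,&f_1=-1/2,\\
\text{class 2:}&\text{peaks above }m\text{, including }o,&f_2=\delta-1/2,\\
\text{class 3:}&\text{valleys below }m,&f_3=f_4-2\rho f_4/\lambda,\\
\text{class 4:}&\text{peaks at or below }m,&f_4=1/2-\lambda .
\end{array}
$$
Write $d=f_3-f_2$. At $\delta=0$ we have $d=1-\lambda>0$, and at $\delta=x$ we have $d\le1-x-\lambda\le(1-2x)(1+x)$. By continuity we can choose $\delta\in(0,x]$ so that
\begin{equation}\label{eq:delta}
xd=\delta(1-2x)(1+x).
\end{equation}
With this choice, $0<\rho<1$, $f(o)<0$, and $-1/2=f_1\le f_2\le f_3\le f_4\le1/2$. Since $0<f_4\le(1-2x)^2/2$ by \eqref{eq:median}, we also have
\begin{equation}\label{eq:balance}
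\rho f_4\le x\delta(1-2x)^2\le x\delta(1-x)^2(1-2x)(1+x)=x^2(1-x)^2d\le\lambda^2d/4 .
\end{equation}
On the first three classes $h\ge-1$, and on the fourth $h\ge-1-t\ge\lambda-2$. Hence $h+f\ge-3/2$.

To prove \eqref{eq:decay}, we replace $c(y,z)$ by $(c(y,z)+\theta f(z)-\theta f(y))_+$ in the sum in (ii), and we check that the result is at most $\lambda-\theta\rho f(y)$.

\emph{Class 1.} All neighbors are in class 2, and their mass is at most $x$. The sum grows by at most $\theta x\delta=-\theta\rho f_1$.

\emph{Class 2.} The terms from class 3 have mass at most $x$, and each grows by $\theta d$. By \eqref{eq:margins}, the term from $m^-$ falls by the full amount $\theta\delta$. No other term grows. By \eqref{eq:delta}, the change in the sum is at most
$$
\theta\{xd-(1-2x)\delta\}=\theta\rho(1/2-x)\le-\theta\rho f_2 .
$$

\emph{Class 3.} The terms from class 2 have mass $U\ge\lambda/2$, and by \eqref{eq:margins} each falls by the full amount $\theta d$. The other terms come from class 4, and each grows by $2\theta\rho f_4/\lambda$. By \eqref{eq:balance}, the change in the sum is at most
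$$
\theta\Big\{\Big(1-\frac\lambda2\Big)\frac{2\rho f_4}{\lambda}-\frac{\lambda d}2\Big\}\le-\theta\rho f_4\le-\theta\rho f_3 .
$$

\emph{Class 4.} All neighbors are in class 3. Put $\tau=\theta(f_4-f_3)\in[0,1]$. For $0\le c\le2$ we have $(c-\tau)_+\le(1-\tau/2)c$, so the new sum is at most $(1-\tau/2)\lambda=\lambda-\theta\rho f_4$.
\end{proof}

Lemma \ref{lm:decay} and induction give $v_n\le\lambda n+3/2+h+(1-\rho)^nf$. At the state $o$ this yields $C_n\le3/2$.

\subsection*{Optimality of the Constants}
First let the letters $0$ and $1$ have probabilities $1/4$ and $3/4$, so that $\lambda=3/8$. If all observations equal $1$, then $A_n=1$. Otherwise $A_n$ is the number of changes of letter in the sequence $1,X_1,\ldots,X_n$. Hence
$$
M_n\le\E[A_n]=\tfrac14+\tfrac38(n-1)+\big(\tfrac34\big)^n=\lambda n-\tfrac18+\big(\tfrac34\big)^n,
$$
and the constant $1/8$ cannot be reduced.

Next let the letters $0,1,2$ have probabilities $\varepsilon(1-\varepsilon)$, $(1-\varepsilon)^2$, $\varepsilon$. The values
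$$
h(0^-)=h(1^-)=2\varepsilon-1,\qquad h(1^+)=2\varepsilon-2,\qquad h(2^+)=0
$$
solve \eqref{eq:average} with $g=2\varepsilon(1-\varepsilon)$, and $1+h(z)-h(y)\ge0$ along every edge. The proof of Proposition \ref{pr:potential} applies to any solution of \eqref{eq:average}, so $g=\lambda$.

Consider the policy that acts as if it starts at $2^+$ and accepts every feasible observation. If $Y_n$ is its state at time $n$, then \eqref{eq:average} shows that its expected number of selections is $\lambda n-\E[h(Y_n)]$. The chain $\{Y_n\}$ is irreducible and aperiodic on the four states above, and it is reversible with respect to $\mu$. Therefore
$$
\liminf_{n\to\infty}C_n\ge\frac{(1-\varepsilon)(1-2\varepsilon)+2(1-\varepsilon)^3}{1+(1-\varepsilon)^2}.
$$
The right side tends to $3/2$ as $\varepsilon\downarrow0$, and Theorem \ref{th:general} is proved.

\section{Proof of Theorem \ref{th:prophet} from Theorems \ref{th:cont} and \ref{th:general}}

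For continuous $F$ and $n\ge2$, formula \eqref{eq:offline} gives
$$
\frac{M_n}{\E[A_n]}=\frac{3(2-\sqrt2)}2+\frac{C_n-(2-\sqrt2)/4}{2n/3+1/6}.
$$
By Theorem \ref{th:cont} the last numerator is positive and decreasing, and the first assertion follows.

For general $F$, take $x$ as in \eqref{eq:median}. Write $X_i=Q(W_i)$, where $Q$ is the quantile function and the $W_i$ are independent and uniform on $(0,1)$. Let $Z_i=1/2$ if $x<W_i<1-x$, and let $Z_i=W_i$ otherwise. Since $Q$ is constant on $(x,1-x)$, each $X_i$ is the same non-decreasing function of $Z_i$. Hence $A_n\le A_n'$, where $A_n'$ is the greatest length of an alternating subsequence of $Z_1,\ldots,Z_n$.

By the standard description through local extrema (Houdr\'e and Restrepo, 2010, Sections 2 and 3), $A_n'$ is the number of maximal monotone runs of $+\infty,Z_1,\ldots,Z_n$ after consecutive repetitions are deleted. The first run starts at step $1$, and a new one starts at step $2$ with probability $\P(Z_1<Z_2)=2x(1-x)$. Conditioning on $Z_{k-1}$, we see that a new run starts at a step $k\ge3$ with probability
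$$
p(x)=x(1-2x)+2\int_0^x\{w^2+(1-w)^2\}\,dw=3x-4x^2+\tfrac43x^3\le3x(1-x).
$$
Thus $\E[A_n]\le1+\frac32\lambda n$ by \eqref{eq:median}, and Theorem \ref{th:general} gives $M_n\ge\frac23\E[A_n]-\frac{19}{24}$.

Finally, let $F$ be the distribution of $Z_1$ for some $x>0$. By Theorem \ref{th:general} and \eqref{eq:median}, the ratio $M_n/\E[A_n]$ converges to $\lambda/p(x)\le2x/p(x)$. This bound tends to $2/3$ as $x\downarrow0$, which completes the proof.

\section{Remarks on Methods and Open Questions}

Both main proofs use the fact that a feasible move between two states is also feasible in reverse. When the Bellman equation is averaged over the right set of states, the differences of the value function cancel in pairs. This idea starts from Arlotto et al.\ (2011), whose lower bound rests on the uniform stationary distribution of their threshold policy. For a finite alphabet, \eqref{eq:lambda} is the largest average degree of a subgraph of a weighted bipartite graph. The numbers $c(y,z)/2$ divide each edge between its endpoints, as in the linear programming dual of the densest subgraph problem (Charikar, 2000).

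The weak inequality $\eta_k\ge0$ also follows from the monotone convergence of the optimal thresholds, which was proved by Arlotto and Steele (2014). The exact identity \eqref{eq:central} is the additional fact that gives both the monotonicity of $C_n$ and the size of the remainder.

Two questions remain open here. We have no closed form for $C_*$ beyond the geometrically convergent series \eqref{eq:Cstar}. Also, the second part of Theorem \ref{th:prophet} has an additive term, and we have not determined the infimum of $M_n(F)/\E[A_n]$ over all $F$ and all finite $n$.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Arlotto, A., Chen, R. W., Shepp, L. A. and Steele, J. M. (2011), `Online selection of alternating subsequences from a random sample', \emph{J. Appl. Probab.} \textbf{48}, 1114--1132.
\item Arlotto, A. and Steele, J. M. (2014), `Optimal online selection of an alternating subsequence: a central limit theorem', \emph{Adv. in Appl. Probab.} \textbf{46}, 536--559.
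\item Arlotto, A. and Steele, J. M. (2016), `A central limit theorem for temporally nonhomogenous Markov chains with applications to dynamic programming', \emph{Math. Oper. Res.} \textbf{41}, 1448--1468.
\item Charikar, M. (2000), `Greedy approximation algorithms for finding dense components in a graph', in \emph{APPROX 2000}, Lecture Notes in Comput. Sci. \textbf{1913}, Springer, 84--95.
\item Chen, R. W., Shepp, L. A. and Yang, J. J.-C. (2013), `On-line selection of $c$-alternating subsequences from a random sample', \emph{J. Probab. Stat.}, Article ID 623183.
\item Houdr\'e, C. and Restrepo, R. (2010), `A probabilistic approach to the asymptotics of the length of the longest alternating subsequence', \emph{Electron. J. Combin.} \textbf{17}, R168.
\item Mansour, T. (2008), `Longest alternating subsequences of $k$-ary words', \emph{Discrete Appl. Math.} \textbf{156}, 119--124.
\item Puterman, M. L. (1994), \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}, Wiley, New York.
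\item Stanley, R. P. (2008), `Longest alternating subsequences of permutations', \emph{Michigan Math. J.} \textbf{57}, 675--687.
\item Widom, H. (2006), `On the limiting distribution for the length of the longest alternating sequence in a random permutation', \emph{Electron. J. Combin.} \textbf{13}, R25.
\end{list}}

\end{document}
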